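\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}

\title[The critical velocity of the bullet process]{A short proof of the pathwise formula for the critical velocity of the bullet process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bullets with i.i.d.\ speeds leave a gun at i.i.d.\ intervals and annihilate on contact. A bullet is a potential survivor if it would survive were the gun to stop right after firing it. Meisel proved that the limit superior of the speeds of the potential survivors is almost surely the critical velocity for survival of the first bullet. We give a short, elementary proof. One inequality comes from counting according to the last fast survivor, and the other from following the bullet at the front. The proof also shows that if a first bullet of speed $v$ survives with probability $\theta(v)>0$, then the expected number of potential survivors faster than $v$ is at most $1/\theta(v)$.
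\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ and $\nu$ be probability measures on $(0,\infty)$. Take speeds $v_0,v_1,\ldots$ with law $\mu$ and delays $\Delta_1,\Delta_2,\ldots$ with law $\nu$, all independent. In the \emph{bullet process}, bullet $b_n$ leaves the origin at time $t_n=\Delta_1+\cdots+\Delta_n$ and moves to the right at speed $v_n$. Bullets that meet are annihilated, and a bullet that meets no other \emph{survives}. Write $\theta(v)$ for the probability that $b_0$ survives when its speed is replaced by the constant $v\ge0$. The \emph{critical velocity} is
\[
  v_c:=\inf\{v\ge 0\colon \theta(v)>0\}\in[0,\infty].
\]

The model goes back to a puzzle of Wilson \cite{wilson}, with unit delays and speeds uniform on $(0,1)$. Whether $v_c<1$ in that case is the \emph{bullet problem}, which to our knowledge is open. Dygert et al.\ \cite{dygert} established a phase transition for speeds uniform on a finite set. Sidoravicius and Tournier \cite{ST} studied one-sided ballistic annihilation, which is the same model with time and space exchanged. Broutin and Marckert \cite{BM} found the law of the number of survivors among finitely many bullets with non-atomic speeds.

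Meisel \cite{meisel} discovered that $v_c$ can be read off a single realization. Call $b_n$ a \emph{potential survivor} if it survives when $b_0,\ldots,b_n$ are the only bullets fired. Almost surely there are infinitely many of them (this is also a by-product of the proof below). Listing their indices as $j_0<j_1<\cdots$, put
\[
  \hat v:=\limsup_{k\to\infty}v_{j_k}.
\]

\begin{theorem}[Meisel]\label{thm:main}
For all $\mu$ and $\nu$, we have $\hat v=v_c$ almost surely.
\end{theorem}

The purpose of this note is to give a simpler proof. Beyond the geometry of straight lines, it uses only independence and Fubini's theorem. The theorem is stated in \cite{meisel} for pairs $(\mu,\nu)$ under which three bullets almost surely never meet at once. We do not need that assumption: as in \cite{dygert}, all bullets that meet at a point are annihilated. The proof also gives a first moment description of the survival phase.

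\begin{corollary}\label{cor:series}
For $v\ge0$, we have $\theta(v)>0$ if and only if
\[
  \sum_{n\ge0}\P(b_n\text{ is a potential survivor and }v_n>v)<\infty .
\]
\end{corollary}

\subsection{Definitions and Notation}

For a set $I$ of indices, $B_I$ is the process in which only the bullets $b_i$ with $i\in I$ are fired, each at its original time $t_i$. The full process is $B=B_{[0,\infty)}$. We work throughout on the almost sure event $t_n\to\infty$. A bounded time interval then contains finitely many firings and collisions, so these processes are well defined. Up to a shift of time and indices, $B_{[m,\infty)}$ has the same law as $B$.

We draw time horizontally and position vertically, and let
\[
  L_n^v:=\{(t,\,v(t-t_n))\colon t\ge t_n\}
\]
be the ray of slope $v$ from the $n$th firing point. The \emph{path} of $b_n$ in a given process is the part of $L_n^{v_n}$ that it traverses. A bullet counts as \emph{alive} from its firing up to and including its collision, so a path is a closed segment or a whole ray. Let $D_n$ be the time at which $b_n$ is annihilated in $B$, with $D_n=\infty$ if it survives.

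Following \cite{meisel}, $PS$ is the set of potential survivors and $PS_{>v}$ consists of those with speed greater than $v$. Likewise, $PS_{[m,\infty)}$ is the set of $b_n$, $n\ge m$, that survive in $B_{[m,n]}$. Finally, define the event
\[
  G_n^v:=\{\text{no path of }B_{[n+1,\infty)}\text{ meets }L_n^v\}.
\]
It depends only on $(v_k,\Delta_k)_{k>n}$. The paths in question start on the time axis after $t_n$, so $G_n^v$ says that they all lie strictly below $L_n^v$. In particular $G_n^v$ increases with $v$, and $G_n^0$ never occurs.

\subsection{Application to the Bullet Problem}

Meisel \cite{meisel} suggested attacking the bullet problem by proving summability of certain probabilities involving potential survivors. Corollary~\ref{cor:series} gives an exact criterion of this kind. In Wilson's setting, $v_c<1$ if and only if its series converges for some $v<1$. We do not know how to prove this convergence.

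\subsection{Proof Overview}

As in \cite{meisel}, Theorem~\ref{thm:main} is deduced from a dichotomy at each fixed speed.

\begin{theorem}\label{thm:dichotomy}
Let $v\ge0$.
\begin{enumerate}
\item\label{it:fast} If $\theta(v)>0$, then $\E|PS_{>v}|\le 1/\theta(v)$.
\item\label{it:slow} If $\theta(v)=0$, then $|PS_{>v}|=\infty$ almost surely.
\end{enumerate}
\end{theorem}

Meisel proves this with almost sure finiteness in place of the bound in \eqref{it:fast}. His proof of finiteness uses two renewal arguments, convergence of the survivor sets of the truncated processes, an analysis of the effect of adding a bullet in front, and a zero-one law obtained from Birkhoff's theorem. His proof of \eqref{it:slow} uses the same convergence result and constructs a shield of alternately slow and fast bullets. Two observations replace these steps.

For \eqref{it:fast}, if $b_n\in PS_{>v}$ and $G_n^v$ occurs, then $b_n$ is the \emph{last} survivor faster than $v$. This can happen for at most one $n$, and summing over $n$ gives the bound. The argument is modelled on the classical last-exit decomposition for the Green function of a Markov chain.

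For \eqref{it:slow}, suppose that no bullet survives. Then any bullet that reaches the front is a potential survivor. Since $\theta(v)=0$, every ray $L_n^v$ is hit by a later bullet. So whenever the front bullet has speed at most $v$, a bullet faster than $v$ must later reach the front. If there are finitely many survivors, we argue in the same way behind the last one.

We take from \cite{meisel} the independence of being a potential survivor and surviving the later bullets, and the idea of restarting behind the last survivor. Property \ref{as:b} below, which we get directly from \eqref{it:fast}, plays the part of his finite threats lemma. Unobstructed rays were used as barriers in \cite[Section 3]{ST}. No result from these papers is assumed.

\section{Proofs}

We first record three deterministic facts.

\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
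\item\label{it:order} In any $B_I$, if $i<j$ and both bullets are alive, then $b_i$ is level with or ahead of $b_j$.
\item\label{it:split} Let $I$ and $J$ be disjoint. No bullet of $I$ collides with a bullet of $J$ in $B_{I\cup J}$ if and only if no path of $B_I$ meets a path of $B_J$. In that case the paths of $B_{I\cup J}$ are those of $B_I$ together with those of $B_J$.
\item\label{it:between} If $j<n\le k$ and $b_j$ collides with $b_k$ in $B$, then $D_n\le D_j<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{it:order} Bullet $b_i$ is ahead at time $t_j$, and both are annihilated if they draw level.

\ref{it:split} Run the two groups together, and also separately. The two evolutions agree until the first time that a living bullet of $I$ and a living bullet of $J$ are at the same place. Each of the two conditions says that there is no such time.

\ref{it:between} If $b_n$ is still alive at time $D_j$, then by \ref{it:order} it is at the collision point, so it is annihilated then.
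\end{proof}

We apply \ref{it:split} with a single bullet as one of the groups. Taking that bullet to be $b_0$ with speed $v$ shows that it survives exactly on $G_0^v$. Hence
\begin{equation}\label{eq:theta}
  \P(G_n^v)=\theta(v)\qquad\text{for all }n\ge0,\ v\ge 0,
\end{equation}
and so $\theta$ is non-decreasing with $\theta(0)=0$. Taking it to be $b_n$ shows that, for $m\le n$,
\begin{equation}\label{eq:PS}
  b_n\in PS_{[m,\infty)}\iff L_n^{v_n}\text{ meets no path of }B_{[m,n-1]}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}\,\eqref{it:fast}]
Let $A_n=\{b_n\in PS_{>v}\}$, and suppose that $A_n\cap G_n^v$ occurs. Since $b_n$ survives in $B_{[0,n]}$, Lemma~\ref{lem:basic}\ref{it:order} shows that from time $t_n$ on, the paths of $B_{[0,n]}$ lie on or above $L_n^{v_n}$, and hence on or above $L_n^v$. The paths of $B_{[n+1,\infty)}$ lie strictly below $L_n^v$. By Lemma~\ref{lem:basic}\ref{it:split}, these two families are the paths of $B$. Thus $b_n$ survives in $B$. Any later survivor stays below $L_n^v$ forever, so its speed is at most $v$.

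Therefore $b_n$ is the last survivor faster than $v$, and the events $A_n\cap G_n^v$, $n\ge0$, are disjoint. The event $A_n$ is determined by the speeds and delays of index at most $n$, so it is independent of $G_n^v$. By \eqref{eq:theta},
\[
  1\ge\sum_{n\ge0}\P(A_n\cap G_n^v)=\theta(v)\sum_{n\ge0}\P(A_n)=\theta(v)\,\E|PS_{>v}|.\qedhere
\]
\end{proof}

\subsection{Leaders}

Call $n$ a \emph{cut} if, in $B$, no bullet of index less than $n$ collides with one of index at least $n$. In particular $0$ is a cut. By Lemma~\ref{lem:basic}\ref{it:split}, if $m\le n$ are cuts, then the bullets of $B_{[m,n-1]}$ and of $B_{[n,\infty)}$ have the same paths as they do in $B$.

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}\,\eqref{it:slow}]
Suppose $\theta(v)=0$. Almost surely:
\begin{enumerate}[label=(\alph*)]
\item\label{as:a} none of the events $G_n^v$ occurs;
\item\label{as:b} for each $s$ such that $G_s^{v_s}$ occurs, only finitely many members of $PS_{[s+1,\infty)}$ are faster than $v_s$.
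\end{enumerate}
Property \ref{as:a} follows from \eqref{eq:theta}. For \ref{as:b}, fix $s$ and condition on $v_s=u$, which does not affect the law of $(v_k,\Delta_k)_{k>s}$. If $\theta(u)=0$, then $G_s^u$ is null. If $\theta(u)>0$, apply part \eqref{it:fast} at speed $u$ to $B_{[s+1,\infty)}$. The rest of the proof is deterministic.

If $b_s$ survives, then $s$ and $s+1$ are cuts by Lemma~\ref{lem:basic}\ref{it:between}. So $b_s\in PS$ and $G_s^{v_s}$ occurs, whence $v_s>v$ by \ref{as:a}. We are therefore done if there are infinitely many survivors. Otherwise, let $s$ be the index of the last one, with $s=-1$ if there are none. For $n>s$, call $b_n$ a \emph{leader} if
\[
  D_n>D_j\qquad\text{for all }s<j<n.
\]
For $n>s$ the times $D_n$ are finite, and $D_n\ge t_n\to\infty$, so there are infinitely many leaders. Since $s+1$ is a cut, Lemma~\ref{lem:basic}\ref{it:between} shows that the index of each leader is a cut. The following two claims finish the proof.

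\smallskip
\emph{Infinitely many leaders are faster than $v$.}
It suffices to find such a leader after any leader $b_m$ with $m\ge1$ and $v_m\le v$. Since $m$ is a cut and $G_{m-1}^v$ fails, there is a least $n\ge m$ such that the path of $b_n$ in $B$ meets $L_{m-1}^v$, say at time $\tau$. This path starts below the ray, so $v_n>v$, and in particular $n>m$.

Let $m\le j<n$. If $b_j$ were alive at time $\tau$, it would be on or above the ray by Lemma~\ref{lem:basic}\ref{it:order}. Its path would then have met the ray, contrary to the choice of $n$. Hence $D_j<\tau\le D_n$. For $s<j<m$ we have $D_j<D_m<D_n$ as well, so $b_n$ is a leader.

\smallskip
\emph{All but finitely many leaders belong to $PS$.}
Let $b_n$ be a leader. The paths of $B_{[s+1,n-1]}$ are paths of $B$ that end before time $D_n$. The ray $L_n^{v_n}$ misses them, since otherwise $b_n$ would be annihilated before $D_n$. By \eqref{eq:PS}, $b_n\in PS_{[s+1,\infty)}$, which proves the claim if $s=-1$.

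If $s\ge0$, then \ref{as:b} gives $v_n\le v_s$ for all but finitely many leaders. For these, $L_n^{v_n}$ lies strictly below the path of the survivor $b_s$. By Lemma~\ref{lem:basic}\ref{it:order}, it thus also misses the paths of $b_0,\ldots,b_s$ in $B$. As $n$ is a cut, it misses every path of $B_{[0,n-1]}$, and $b_n\in PS$ by \eqref{eq:PS}.
\end{proof}

\subsection{Remaining proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\theta(0)=0$, Theorem~\ref{thm:dichotomy}\,\eqref{it:slow} shows that $PS$ is almost surely infinite, so $\hat v\in[0,\infty]$ is well defined. If $v>v_c$, then $\theta(v)>0$ by monotonicity, so almost surely $PS_{>v}$ is finite and $\hat v\le v$. If $0\le v<v_c$, then $\theta(v)=0$, so almost surely $PS_{>v}$ is infinite and $\hat v\ge v$. Applying this to all rational $v\ge0$ gives $\hat v=v_c$ almost surely, including when $v_c$ is $0$ or $\infty$.
\end{proof}

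\begin{proof}[Proof of Corollary~\ref{cor:series}]
The series equals $\E|PS_{>v}|$. By Theorem~\ref{thm:dichotomy}, this is finite when $\theta(v)>0$ and infinite when $\theta(v)=0$.
\end{proof}

\end{document}
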